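\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\mfi}{\mathbf{mfi}}
\newcommand{\MFI}{\textsc{Minimum Fill-in}}

\title{Minimum Fill-in, Long Holes, and the Logarithm in the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MFI{} asks whether at most $k$ new edges suffice to make a graph with $n$ vertices and $m$ edges chordal. Fomin and Villanger [SODA 2012] solved it in time $2^{\cO(\sqrt{k}\log k)}+\cO(k^2nm)$. We give a deterministic polynomial-space algorithm with running time $2^{\cO(\sqrt{k}\log\lambda)}+\cO(k^2(n+m))$, where $\lambda$ is the smaller of $k+3$ and the length of a longest induced cycle. Thus the dependence on the input size becomes linear, and the logarithm disappears on graphs without long induced cycles. In particular, \textsc{Minimum Chain Completion} is solvable in time $2^{\cO(\sqrt k)}+\cO(k^2n^2)$. For general graphs we reduce 3-SAT with $s$ clauses to instances with $k=\cO(s^2/\log^2 s)$. Hence removing the logarithm on all graphs would solve 3-SAT in time $2^{\cO(s/\log s)}$, faster than even the recently announced subexponential algorithms.
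\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle on four or more vertices, and a graph without holes is \emph{chordal}. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\noindent \MFI\\
{\sl Input:} A graph $G$ and an integer $k\geq 0$.\\
{\sl Question:} Can $G$ be made chordal by inserting at most $k$ edges?
\end{minipage}}
\end{center}

The problem models the choice of pivots in Gaussian elimination on sparse symmetric matrices \cite{RTL}, and it is NP-complete \cite{Yan}. Kaplan, Shamir, and Tarjan \cite{KST} and Cai \cite{Cai} solved it in time $2^{\cO(k)}(n+m)$. Natanzon, Shamir, and Sharan \cite{NSS} gave a kernel with $\cO(k^2)$ vertices, computable in time $\cO(k^2nm)$. Fomin and Villanger \cite{FV} then obtained the running time $2^{\cO(\sqrt k\log k)}+\cO(k^2nm)$, which to our knowledge is still the best known. They asked whether the factor $nm$ can be reduced, and how tight the exponent is.

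Earlier lower bounds stop at the exponent $\sqrt k$. Under the Exponential Time Hypothesis (ETH), Bliznets et al.\ \cite{BCKMP} excluded the exponent $k^{1/4}/\log^c k$ for some $c$, and Cao and Sandeep \cite{CS} excluded $k^{1/2-\delta}$ for every $\delta>0$. Bliznets et al.\ also excluded $o(\sqrt k)$ under a conjecture on \textsc{Minimum Bisection}. These results leave $2^{\cO(\sqrt k)}n^{\cO(1)}$ as the natural target.

In this paper we show that the logarithm is caused by long holes. Let $\ell(G)$ be the length of a longest hole of $G$, with $\ell(G)=3$ if $G$ is chordal. Our main result, Theorem~\ref{thm:main}, solves \MFI{} in polynomial space and in time
\[
2^{\cO(\sqrt k\log\lambda)}+\cO(k^2(n+m)),\qquad \lambda=\min\{\ell(G),k+3\}.
\]
The algorithm need not know $\ell(G)$. On all graphs it replaces $nm$ by $n+m$ and exponential space by polynomial space. It improves the exponent whenever $\ell(G)=k^{o(1)}$. It attains $2^{\cO(\sqrt k)}$ when $\ell(G)$ is bounded, for example on AT-free graphs. These include the cobipartite graphs, on which the problem is already NP-complete \cite{Yan}.

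On graphs with holes of length $k^{\Omega(1)}$ our exponent is still $\sqrt k\log k$. Our second result, Theorem~\ref{thm:lower}, shows what an improvement there would entail. It transfers exponents from \MFI{} to 3-SAT with $s$ clauses as follows.
\begin{center}
\begin{tabular}{l|ccc}
\MFI & $o(\sqrt k\log k)$ & $o(\sqrt{k\log k})$ & $\cO(\sqrt k)$\\ \hline
3-SAT & $o(s)$ & $o(s/\sqrt{\log s})$ & $\cO(s/\log s)$
\end{tabular}
\end{center}
By the first column and sparsification \cite{IPZ}, any algorithm with exponent $o(\sqrt k\log k)$ would itself refute ETH. This does not make such an algorithm impossible: in October 2026, OpenAI and Anthropic announced refutations of ETH. According to the account in \cite[Section~1.2]{MIT}, their algorithms decide CNF formulas of length $L$ in time $2^{\cO(L/\sqrt{\log L})}$. The other two columns go beyond that bound. The same account records a hypothesis of Li, open for each $c\geq 1/2$, that time $2^{L/(\log L)^c}$ is unattainable. If it holds for some $c<1$, then \MFI{} has no $2^{\cO(\sqrt k)}n^{\cO(1)}$ algorithm. None of our proofs uses the announced algorithms.

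\medskip\noindent\textbf{Overview of the approach.}
Following \cite{FV}, we call a vertex set \emph{vital} if it contains at most $k$ nonadjacent pairs. Every maximal clique of an optimal solution is a vital potential maximal clique in the sense of Bouchitt\'e and Todinca \cite{BT1}. Fomin and Villanger list these sets only in special graphs, which they produce by branching. We show that they can be listed in every graph, in time $\ell(G)^{\cO(\sqrt k)}n^{\cO(1)}$. The algorithm has four parts.
\begin{enumerate}
\item We list vital minimal separators. Common neighborhoods reveal part of the separator. The remaining vertices are found one at a time on shortest paths, and only $2\sqrt k$ of them require us to guess a position on the path.
\item We assemble each vital potential maximal clique from at most two vital minimal separators of induced subgraphs.
\item We find an optimal solution by recursing on balanced potential maximal cliques.
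\item We avoid kernelization by solving the problem on a small induced subgraph, which we enlarge whenever its solution fails on the whole graph.
\end{enumerate}

Section~\ref{sec:prelim} collects known facts. Sections~\ref{sec:sep}--\ref{sec:main} carry out the four parts in order. Section~\ref{sec:appl} treats related problems, Section~\ref{sec:lower} gives the reduction from 3-SAT, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, undirected and, unless stated otherwise, simple. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods of vertices and sets, and we identify components with their vertex sets. The graph $G_X$ arises from $G$ by making $X$ a clique. Clearly $\ell(G')\leq\ell(G)$ for every induced subgraph $G'$ of $G$. Our listing procedures output one item at a time, may repeat items, and use polynomial space.

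\medskip\noindent\textbf{Chordal graphs and triangulations.}
A set $F$ of non-edges is a \emph{fill} of $G$ if $G+F$ is chordal, and $G+F$ is then a \emph{triangulation}. Both are \emph{minimal} if no proper subset of $F$ is a fill. The least size of a fill is denoted by $\mfi(G)$. It does not increase when vertices are deleted. The following facts are standard; see \cite{BP,KST,RTL,TY}.

\begin{proposition}\label{pr:basic}
\begin{enumerate}
\item[(a)] Chordality is preserved by contracting edges and by gluing two chordal graphs along a common clique.
\item[(b)] A chordal graph has a tree decomposition whose bags are its maximal cliques.
\item[(c)] In linear time one can find a hole or decide that there is none.
\item[(d)] If $G$ has a hole of length $h$, then $\mfi(G)\geq h-3$. If $x,b,y$ are consecutive on a hole, then every fill contains $xy$ or an edge incident with $b$.
\item[(e)] A fill is minimal if no single edge can be removed from it.
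\end{enumerate}
\end{proposition}

Given an ordering $\sigma$ of $V(G)$, let $C_v$ be the component containing $v$ in the subgraph induced by $v$ and its predecessors. All vertices of $N(C_v)$ come after $v$, and $u\in C_v$ implies $C_u\subseteq C_v$. Let $G^\sigma$ be the graph with edges $vw$ for $v\in V(G)$ and $w\in N(C_v)$. It is the result of eliminating the vertices in the order $\sigma$.

\begin{proposition}[\cite{BP,RTL}]\label{pr:elim}
The graph $G^\sigma$ is a triangulation of $G$ in which every set $\{v\}\cup N(C_v)$ is a clique. For every triangulation $H$ and every clique $Y$ of $G$, some ordering $\sigma$ that ends with $Y$ satisfies $G^\sigma\subseteq H$.
\end{proposition}

\noindent\textbf{Minimal separators and potential maximal cliques.}
A component $C$ of $G-S$ is \emph{full} if $N(C)=S$. A set $S$, possibly empty, is a \emph{minimal separator} if $G-S$ has at least two full components. A \emph{potential maximal clique} is a maximal clique of some minimal triangulation.

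\begin{proposition}[\cite{BT1}]\label{pr:pmc}
A set $\Omega$ is a potential maximal clique of $G$ if and only if
\begin{enumerate}
\item[(i)] $G-\Omega$ has no full component, and
\item[(ii)] any two nonadjacent vertices of $\Omega$ lie in $N(C)$ for some component $C$ of $G-\Omega$.
\end{enumerate}
In this case $N(C)$ is a minimal separator for every component $C$ of $G-\Omega$.
\end{proposition}

In particular, both kinds of sets can be recognized in polynomial time.

\medskip\noindent\textbf{A binomial estimate.}
Since $\binom pj\leq p^j/j!\leq (pj)^j/(j!)^2$, all integers $p,k\geq0$ satisfy
\begin{equation}\label{eq:binom}
\sum_{j\,:\,pj\leq 4k}\binom pj\;\leq\;\sum_{j\geq 0}\Big(\frac{(2\sqrt k)^j}{j!}\Big)^2\;\leq\; e^{4\sqrt k}.
\end{equation}
An estimate of this type was used for \textsc{Cluster Editing} in \cite{FKPPV}.

\section{Listing vital minimal separators}\label{sec:sep}

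We first approximate a vital minimal separator by two sets. The set $K$ is a known part of the separator. The set $X$ avoids one side and covers much of the rest. The more $K$ misses, the less $X$ misses.

\begin{lemma}\label{lem:core}
In time $e^{4\sqrt k}n^{\cO(1)}$ one can list pairs $(K,X)$ of vertex sets with the following property. For every vital minimal separator $S$ and any two distinct full components $A,B$ of $G-S$, there is a listed pair such that $K\subseteq S$, the set $X$ is disjoint from $A$ or from $B$, and
\[
|S\sm K|\cdot|S\sm(K\cup X)|\leq 4k .
\]
\end{lemma}

\begin{proof}
We construct a pair from $S,A,B$ and then show how to guess it.

Choose $u,v$ in different components of $G-S$ with as many common neighbors as possible. Put $K=N(u)\cap N(v)\subseteq S$, $R=S\sm K$, and $r=|R|$. Call two vertices $x,y$ \emph{related} if $x=y$ or $|N[x]\cap N[y]|>|K|$. By the choice of $u$ and $v$, vertices in different components of $G-S$ are never related.

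For $x\in S$ let $f(x)=|S\sm N[x]|$, and put $Z=\{x\in R: f(x)\geq r/2\}$. As $\sum_{x\in S}f(x)\leq 2k$, we have $r|Z|\leq 4k$. Any two vertices $x,y\in R\sm Z$ are related, because
\[
|N[x]\cap N[y]|\geq |S|-f(x)-f(y)>|S|-r=|K|.
\]

Next choose $u'\in A$ and $v'\in B$ so that the set $J$ of vertices of $R\sm Z$ related to both is as large as possible. If $J=R\sm Z$, put $X=J$. Otherwise pick $x\in R\sm(Z\cup J)$, and let $X$ consist of all vertices of $G$ related to every member of $J\cup\{x\}$. In both cases $R\sm Z\subseteq X$, which gives the required inequality. Also, $X$ does not meet both $A$ and $B$. This is clear in the first case, and follows from the maximality of $J$ in the second.

To list the pairs, try all $u,v,u',v'$. They determine $K$, the relation, and the set $I$ of vertices outside $K$ related to both $u'$ and $v'$. For the correct choice no vertex outside $S$ is related to both $u'$ and $v'$. Hence $I\subseteq R$ and $J=I\sm Z$. So $J$ arises from $I$ by deleting $j$ vertices, where $j|I|\leq4k$. By \eqref{eq:binom} there are at most $e^{4\sqrt k}$ such subsets of $I$. For each of them we try both cases and all $x$.
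\end{proof}

The next lemma recovers the rest of the separator. It uses the known observation that two vertices of a minimal separator are at distance at most $\ell(G)/2$; compare \cite{DG}.

\begin{lemma}\label{lem:paths}
Suppose we are given a graph $G$, vertices $a,b$, a vertex set $X$, and integers $0\leq z\leq r\leq n$ with $rz\leq4k$. Consider the sets $S$ such that $|S|=r$, $|S\sm X|\leq z$, and $a,b$ lie in distinct full components $A,B$ of $G-S$ with $A\cap X=\emptyset$. All these sets can be listed in time $e^{4\sqrt k}(\ell(G)+1)^{2\sqrt k}n^{\cO(1)}$.
\end{lemma}

\begin{proof}
We traverse a search tree depth first. A node at depth $i$ holds a sequence $x_1,\dots,x_i$ of vertices and a connected set $A_i\ni a$. At the root $A_0=\{a\}$. At depth $r$ we output $\{x_1,\dots,x_r\}$ if it has the required properties.

At depth $i<r$, let $G_i=G-\{x_1,\dots,x_i\}$ and fix a shortest path $Q$ from $a$ to $b$ in $G_i$. If there is none, the node has no children. Each internal vertex $q$ of $Q$ gives a candidate child, in which $x_{i+1}=q$ and $A_{i+1}$ consists of $A_i$ and the vertices preceding $q$ on $Q$. This step is \emph{free} if $q$ is the first vertex of $Q$ in $X$, and \emph{paid} otherwise. We keep the child only if
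\begin{itemize}
\item at most $z$ of the steps leading to it are paid, and
\item $b\notin N[A_{i+1}]$, and each of $x_1,\dots,x_{i+1}$ has a neighbor in the component $B_{i+1}$ of $G-N[A_{i+1}]$ that contains $b$.
\end{itemize}

Let $S$ be one of the required sets, and suppose that a node at depth $i<r$ has $x_1,\dots,x_i\in S$ and $A_i\subseteq A$. Some vertex of $S$ remains in $G_i$, so $Q$ exists. Let $q$ be its first vertex outside $A$. Then $q\in S$, and the corresponding child has $A_{i+1}\subseteq A$ and $B\subseteq B_{i+1}$. Since $A\cap X=\emptyset$, the step is paid only if $q\notin X$. Thus all children chosen in this way are kept, and $S$ is output.

To bound the size of the tree, write $\ell=\ell(G)$ and consider a node at depth $i$. The sets $A_i$ and $B_i$ are connected and disjoint, with no edges between them. Each of $x_1,\dots,x_i$ has a neighbor in both, and therefore belongs to neither. Let $j<i$. If $x_j$ and $x_i$ are nonadjacent, then shortest paths between them through $A_i$ and through $B_i$ form a hole of $G_{j-1}$. So in every case
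\begin{equation}\label{eq:dist}
\operatorname{dist}_{G_{j-1}}(x_j,x_i)\leq \ell/2 .
\end{equation}

Now fix the depth $i\geq1$, the last vertex $x_i$, and the set of paid steps. By \eqref{eq:binom} there are at most $n^2e^{4\sqrt k}$ ways to do so. For $j<i$, the first $j-1$ steps determine the path $Q$ used in step $j$. If that step is free, $x_j$ is determined. If it is paid, then \eqref{eq:dist} leaves at most $\ell+1$ choices, since $Q$ is a shortest path in $G_{j-1}$. As $z^2\leq rz\leq 4k$, the tree has at most $1+n^2e^{4\sqrt k}(\ell+1)^{2\sqrt k}$ nodes. Each takes polynomial time, and the procedure never uses the value of $\ell$.
\end{proof}

\begin{theorem}\label{thm:sep}
The vital minimal separators of any graph $G$ can be listed in time $e^{8\sqrt k}(\ell(G)+1)^{2\sqrt k}n^{\cO(1)}$.
\end{theorem}

\begin{proof}
For every pair $(K,X)$ from Lemma~\ref{lem:core} and all admissible $a,b,r,z$, apply Lemma~\ref{lem:paths} to $G-K$ and $X\sm K$. Add $K$ to each output, and keep the result if it is a vital minimal separator. Given $S,A,B$, take the pair promised by Lemma~\ref{lem:core}, and name the components so that $A\cap X=\emptyset$. In $G-K$, both $A$ and $B$ are full components for $S\sm K$. So this set is found for $a\in A$, $b\in B$, $r=|S\sm K|$ and $z=|S\sm(K\cup X)|$.
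\end{proof}

The form of this bound is optimal. Join two vertices by $t=\lfloor\sqrt{2k}\rfloor\geq2$ paths with $h\geq2$ internal vertices each. Then $\ell(G)=2h+2$, and choosing one internal vertex per path gives $h^t=\ell(G)^{\Omega(\sqrt k)}$ vital minimal separators.

\section{From separators to potential maximal cliques}\label{sec:pmc}

We follow the vertex-by-vertex argument of Bouchitt\'e and Todinca \cite{BT2}. The point to check is that all separators involved are subsets of the potential maximal clique, and hence vital.

\begin{theorem}\label{thm:pmc}
The vital potential maximal cliques of any graph $G$ can be listed in time $\ell(G)^{\cO(\sqrt k)}n^{\cO(1)}$.
\end{theorem}

\begin{proof}
Number the vertices $v_1,\dots,v_n$ and let $G_j=G[\{v_1,\dots,v_j\}]$. Let $\Omega$ be a vital potential maximal clique and $\Omega_j=\Omega\cap V(G_j)$. Take the least $i$ such that $\Omega_j$ is a potential maximal clique of $G_j$ for all $j\geq i$.

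The set $\Omega$ can be recovered from $i$ and $\Omega_i$ in polynomial time. Indeed, if $\Omega_j\cup\{v_{j+1}\}$ is a potential maximal clique of $G_{j+1}$, then by Proposition~\ref{pr:pmc}(ii) the component of $G_{j+1}-\Omega_j$ containing $v_{j+1}$ is full. So only one of the two candidates for $\Omega_{j+1}$ is a potential maximal clique of $G_{j+1}$.

It remains to find $\Omega_i$. If $i=1$, then $\Omega_i=\{v_1\}$. Otherwise $\Omega_{i-1}$ violates (i) or (ii) in $G_{i-1}$, and there are two cases. Neighborhoods below are taken in $G_i$.

Suppose $v_i\in\Omega$. Then $G_{i-1}-\Omega_{i-1}=G_i-\Omega_i$, so (ii) holds in $G_{i-1}$ and (i) fails. Thus $\Omega_{i-1}\subseteq N(C)\neq\Omega_i$ for some component $C$. Hence $\Omega_i=S\cup\{v_i\}$, where $S=N(C)$ is a vital minimal separator of $G_i$.

Suppose $v_i\notin\Omega$. Deleting $v_i$ creates no full component, so (ii) fails in $G_{i-1}$ for some nonadjacent $x,y\in\Omega_i$. Therefore the component $C$ of $G_i-\Omega_i$ containing $v_i$ is the only one adjacent to both $x$ and $y$. The set $S=N(C)$ is a vital minimal separator of $G_i$. Put
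\[
T=\Omega_i\sm S,\qquad G'=G_i-\big(C\cup (S\sm\{x,y\})\big).
\]
The vertices $x$ and $y$ lie in different components of $G'-T$. No vertex of $T$ has a neighbor in $C$, so (ii) for $\Omega_i$ shows that both components are full. Thus $\Omega_i=S\cup T$, where $T$ is a vital minimal separator of $G'$. The graph $G'$ is determined by $i,S,x,y$, since $C$ is the component of $G_i-S$ containing $v_i$.

We therefore try all $i,x,y$ and use two nested applications of Theorem~\ref{thm:sep} to induced subgraphs. We extend each candidate for $\Omega_i$ as above, and keep the result if it is a vital potential maximal clique of $G$.
\end{proof}

\section{Exploring the solutions in polynomial space}\label{sec:rec}

One could now use the dynamic program of \cite{FV}. To save space we instead recurse on a balanced potential maximal clique, as was done for treewidth in \cite{BFKKT}. Here balance is measured in fill edges.

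\begin{lemma}\label{lem:rec}
In polynomial space and time $\ell(G)^{\cO(\sqrt k)}n^{\cO(\log(k+2))}$ one can find a minimum fill of $G$ if $\mfi(G)\leq k$, and report failure otherwise.
\end{lemma}

\begin{proof}
If $G$ is chordal, return $\emptyset$. Otherwise, if $k=0$, fail. In the remaining case go through all vital potential maximal cliques $\Omega$. For each component $C$ of $G-\Omega$, recurse on $G_\Omega[N[C]]$ with parameter $\lfloor k/2\rfloor$. If all these calls succeed, their outputs together with the non-edges of $\Omega$ form a fill of $G$, by Proposition~\ref{pr:basic}(a). Return the smallest fill found if it has size at most $k$, and fail otherwise.

For correctness, let $H=G+F$, where $F$ is a minimum fill and $|F|\leq k$. Take the tree decomposition from Proposition~\ref{pr:basic}(b), and assign each edge of $F$ to one bag containing it. Some bag $\Omega$ has the property that each subtree left by its removal is assigned at most $k/2$ edges. This bag is a vital potential maximal clique. For a component $C$ of $G-\Omega$, all bags meeting $C$ lie in one of these subtrees. Hence the set $F_C$ of edges of $F$ with one end in $C$ and the other in $N_G[C]$ has size at most $\lfloor k/2\rfloor$. It is a fill of $G_\Omega[N[C]]$. The sets $F_C$ and the set of non-edges of $\Omega$ are disjoint subsets of $F$. By induction, this choice of $\Omega$ gives a fill of size at most $|F|$.

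Next, $\ell(G_\Omega[N[C]])\leq\ell(G)$. Indeed, if a hole of $G_\Omega[N[C]]$ uses a new edge $xy$, then its other vertices lie in $C$, because $N(C)$ has become a clique. Replacing $xy$ by a shortest path through another full component of $G-N(C)$ gives a longer hole of $G$.

By Theorem~\ref{thm:pmc}, a call at depth $i$ therefore takes $\ell(G)^{\cO(\sqrt{k/2^i})}n^{\cO(1)}$ time apart from its subcalls, and makes at most that many subcalls. The depth is $\cO(\log(k+2))$, and $\sum_i\sqrt{k/2^i}=\cO(\sqrt k)$.
\end{proof}

\section{Putting things together}\label{sec:main}

We apply Lemma~\ref{lem:rec} only to induced subgraphs with $\cO(k^3)$ vertices. The next lemma tells us how to enlarge a subgraph whose solution does not work for $G$.

\begin{lemma}\label{lem:witness}
Let $F$ be a minimal fill of $G[W]$ such that $G+F$ is not chordal. In time $\cO(n+m+|F|)$ one can find a hole of $G$ with consecutive vertices $x,b,y$ such that $b\notin W$ and $xy\notin F$.
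\end{lemma}

\begin{proof}
Find a hole $O$ of $G+F$. It has a vertex $b\notin W$, and $b$ has the same neighbors in $G$ and $G+F$. Pick a vertex of $O$ outside $N[b]$, and let $C$ be its component in $G-N[b]$. Put $S=N_G(C)\subseteq N(b)$.

Suppose that $S$ is a clique of $G+F$, and let $H=G[W]+F$. Gluing $H[W\cap(C\cup S)]$ and $H[W\sm C]$ along $W\cap S$ gives a triangulation of $G[W]$ contained in $H$. By minimality it equals $H$, and so $N_{G+F}(C)=S$. The path $O-N[b]$ meets $C$ and avoids $S$, so it lies in $C$. Then both neighbors of $b$ on $O$ belong to $S$. They are nonadjacent in $G+F$, a contradiction.

Thus $S$ contains vertices $x,y$ that are nonadjacent in $G+F$. We find them by counting neighbors within $S$. Together with $b$, a shortest $xy$-path of $G$ through $C$ forms the required hole.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\lambda=\min\{\ell(G),k+3\}$. \MFI{} is solvable deterministically in time
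\[
2^{\cO(\sqrt k\log\lambda)}+\cO(k^2(n+m))
\]
and space $k^{\cO(1)}+\cO(n+m)$. On YES instances the algorithm returns a minimum fill.
\end{theorem}

\begin{proof}
Start with $W=\emptyset$ and repeat the following round.

\smallskip\noindent\textbf{Step A.} Apply Lemma~\ref{lem:rec} to $(G[W],k)$. If it fails, answer NO. Otherwise let $F$ be the minimum fill it returns.

\smallskip\noindent\textbf{Step B.} If $G+F$ is chordal, return $F$.

\smallskip\noindent\textbf{Step C.} Apply Lemma~\ref{lem:witness}. If the hole has more than $k+3$ vertices, answer NO. Otherwise add its vertices to $W$ and record the triple $(x,b,y)$.

\smallskip
All answers are correct, by $\mfi(G[W])\leq\mfi(G)$ and Proposition~\ref{pr:basic}(d).

We bound the number of rounds by adapting the counting behind the kernels of \cite{KST,NSS}. The recorded triples have distinct middle vertices, and their holes stay in $G[W]$. Once a pair $xy$ has been recorded $2k+1$ times, Proposition~\ref{pr:basic}(d) forces it into every fill of $G[W]$ of size at most $k$. It is then never recorded again. Now suppose that Step~A returns $F$ after $t$ triples have been recorded. At most $2k$ of them have their middle vertex incident with $F$, and all others have $xy\in F$. Therefore
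\begin{equation}\label{eq:rounds}
t\leq 2k+k(2k+1).
\end{equation}

So there are $\cO(k^2)$ rounds, and $|W|=\cO(k^3)$ throughout. As $\ell(G[W])\leq\min\{\ell(G),|W|+3\}$, each application of Lemma~\ref{lem:rec} takes time $\lambda^{\cO(\sqrt k)}(k+2)^{\cO(\log(k+2))}=\lambda^{\cO(\sqrt k)}$. The rest of a round takes time $\cO(n+m+k)$.
\end{proof}

Fomin and Villanger also asked about the time needed to compute a polynomial kernel, that is, an equivalent instance of size $k^{\cO(1)}$. The same rounds give one quickly.

\begin{theorem}\label{thm:kernel}
For $k\geq 1$, a kernel for \MFI{} with $\cO(k^3)$ vertices can be computed in time $\cO(k^{\cO(1)}(n+m))$.
\end{theorem}

\begin{proof}
Assume that $G$ is not chordal. We work on a supergraph $G'$, initially $G$, and begin by running Step~C with $W=F=\emptyset$. In each later round we compute, for every $w\in W$, a minimal fill $F_w$ of $G'[W]$ with no edge at $w$. To do so, make $W\sm\{w\}$ a clique and remove fill edges while possible, using Proposition~\ref{pr:basic}(e). If some $G'+F_w$ is not chordal, run Step~C for $G'$ and $F_w$. When a pair has been recorded $2k+1$ times, insert it into $G'$.

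By induction and Proposition~\ref{pr:basic}(d), every fill of $G$ of size at most $k$ contains all inserted edges. Such a fill also yields \eqref{eq:rounds} as before. So we answer NO if \eqref{eq:rounds} fails or more than $k$ edges are inserted.

Otherwise we reach a round in which all graphs $G'+F_w$ are chordal. Then no hole of $G'$ has consecutive vertices $x,b,y$ with $b\notin W$. For otherwise $xy$ would lie in every $F_w$, giving $x\in W$ and $xy\in F_x$. By Lemma~\ref{lem:witness}, every minimal fill of $G'[W]$ is a fill of $G'$. We output $G'[W]$, with $k$ reduced by the number of inserted edges.
\end{proof}

\section{Applications to other problems}\label{sec:appl}

\noindent\textbf{Minimum Chain Completion.}
The task is to add at most $k$ edges between the sides of a bipartite graph so that the neighborhoods on one side become nested.

\begin{theorem}
For $k\geq1$, \textsc{Minimum Chain Completion}{} is solvable in polynomial space and time $2^{\cO(\sqrt k)}+\cO(k^2n^2)$.
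\end{theorem}

\begin{proof}
Making both sides cliques gives an equivalent instance of \MFI{} \cite{Yan}. A hole has at most two vertices in each clique, so $\ell\leq4$. Apply Theorem~\ref{thm:main}.
\end{proof}

\noindent\textbf{Sandwich and colored triangulation.}
In \textsc{Chordal Graph Sandwich} the at most $k$ fill edges must come from a given supergraph. In \textsc{Triangulating Colored Graph} they must join vertices of different colors. Theorem~\ref{thm:main} holds for both problems, with $m$ counting all edges in the input. In Lemma~\ref{lem:rec} we skip every $\Omega$ containing a forbidden non-edge. A smallest permitted fill is a minimal fill, so the proofs apply with ``minimum'' read as ``minimum among permitted fills''.

\section{A lower bound}\label{sec:lower}

We now show that long paths can store information cheaply. Cutting $t$ paths with $D$ vertices each encodes $t\log D$ bits, while making the cut vertices a clique costs fewer than $t^2$ edges.

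A \emph{network} with domain $[D]=\{1,\dots,D\}$ is a loopless multigraph $\Gamma$ with all degrees in $\{1,2,3\}$. Each node $g$ has a set $\mathcal A_g$ of permitted assignments of values in $[D]$ to its incident edges. The network is \emph{satisfiable} if some assignment to all edges is permitted at every node. Let $\Lambda(\Gamma)$ be the simple graph with two vertices for each edge of $\Gamma$, in which distinct vertices are adjacent when their edges have a common end.

The first step packs logarithmically many Boolean variables into one, a device used for instance in \cite{LMS}.

\begin{lemma}\label{lem:network}
Given a 3-CNF formula with $s$ clauses and an integer $1\leq b\leq\log_2 s$, one can construct in polynomial time an equisatisfiable network $\Gamma$ with $\cO(s)$ nodes, domain $[2^b]$, and $\mfi(\Lambda(\Gamma))=\cO(s^2/b^2)$.
\end{lemma}

\begin{proof}
Create a node for each clause and each occurrence of a variable. Join every occurrence to its clause, and join the occurrences of each variable in a path. Edges carry one bit. Occurrence nodes require equal bits, and clause nodes require their clause to be satisfied. This network has at most $4s$ nodes and $6s$ edges.

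Split the nodes into $b^2$ groups of size $\cO(s/b^2)$. For each pair of groups, divide the edges between them into as few bundles of at most $b$ edges as possible. There are at most $6s/b+b^4=\cO(s/b)$ bundles. Replace a bundle of $j\geq2$ edges by two rooted binary trees, one in each of its groups. The $j$ leaves of a tree are identified with the ends of the bundle's edges in that group. Join the roots by an edge, the \emph{trunk}. Each tree edge carries the bits of the leaves below it, the trunk carries all $j$ bits, and the new nodes check consistency. A bundle with one edge is its own trunk. The resulting network $\Gamma$ is equisatisfiable with the formula and has $\cO(s)$ nodes.

Each group is incident with $\cO(s/b^2)$ edges, and only trunks join different groups. In $\Lambda(\Gamma)$, make the vertices of all trunks a clique. For each group, make the vertices of its incident edges a clique. The result is chordal by Proposition~\ref{pr:basic}(a), and has $\cO((s/b)^2+b^2(s/b^2)^2)=\cO(s^2/b^2)$ edges.
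\end{proof}

The second step turns the edges of a network into paths. As in the reduction of Cao and Sandeep \cite{CS}, costs are controlled by non-adjacencies to a large clique. Expressing an equality by two inequalities is familiar from grid tiling \cite{MS}.

\begin{lemma}\label{lem:gadget}
Given a network $\Gamma$ with $\nu$ nodes and domain $[D]$, $D\geq2$, one can compute in time $(\nu D)^{\cO(1)}$ a graph $G$ and an integer $\kappa$ with $|\kappa|=\cO(\nu D^{14})$, such that $\Gamma$ is satisfiable if and only if $\mfi(G)\leq\mfi(\Lambda(\Gamma))+\kappa$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\Gamma)$, and put
\[
q=2D^4,\qquad M=6q,\qquad K=D^3(9M+3q)=114D^7 .
\]

\smallskip\noindent\emph{The base graph $G_0$.}
For each node $g$ take a clique $Z_g$ on $K+1$ vertices. For each edge $e=gh$ take two paths on $D$ vertices, called \emph{wires}, one from $g$ to $h$ and one from $h$ to $g$. In a wire $p_1\dots p_D$ from $g$ to $h$, join $p_1$ to all of $Z_g$ and $p_D$ to all of $Z_h$. We identify the wires with the vertices of $\Lambda$, and denote their number by $\omega\leq3\nu$. If $\alpha$ assigns a value to the edge of a wire $P$, we write $\alpha(P)$ for that value.

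For $\alpha\in\mathcal A_g$, let $L_{g,\alpha}$ consist of the vertices strictly between $Z_g$ and $p_{\alpha(P)}$ on all wires $P$ attached to $Z_g$. For a nonempty subpath $I$ of a wire $P=p_1\dots p_D$, put
\[
\psi(I)=|I\cap\{p_1,p_D\}|-|\{(g,\alpha): I\subseteq L_{g,\alpha}\}| .
\]
Let $u_P(c)$ be the minimum of $\sum_v\psi(C_v)$ over all orderings of the graph $P-p_c$. Since $|\mathcal A_g|\leq D^3$, we have $|\psi(I)|\leq2D^3$ and $|u_P(c)|\leq q$. These values are computed by dynamic programming over subpaths: the last vertex of a subpath $I$ contributes $\psi(I)$ and splits $I$ into two independent parts.

In each $Z_g$ choose pairwise disjoint sets $Z_{g,\alpha}$, $\alpha\in\mathcal A_g$, with
\begin{equation}\label{eq:size}
|Z_{g,\alpha}|=9M+\sum_{P\text{ starts at }g}u_P(\alpha(P)).
\end{equation}
These sizes are positive, and their sum is at most $K$.

\smallskip\noindent\emph{The graph $G$.}
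Define a multiset $\mathcal R$ of \emph{regions}. It contains $KM$ copies of the vertex set of each wire, and $K$ copies of each set $R_{g,\alpha}=Z_{g,\alpha}\cup L_{g,\alpha}$. To obtain $G$, add to $G_0$ a clique $Y=\{y_R:R\in\mathcal R\}$, and join $y_R$ to all of $V(G_0)\sm R$.

By Proposition~\ref{pr:elim}, it suffices to consider orderings $\sigma$ of $V(G_0)$ followed by $Y$. In the resulting triangulation, $v\in V(G_0)$ is nonadjacent to $y_R$ exactly when $C_v\subseteq R$. Let $\rho(C)$ be the number of regions containing $C$. Then
\begin{equation}\label{eq:phi}
\begin{gathered}
\mfi(G)=\min_\sigma\Phi(\sigma)+\sum_{R\in\mathcal R}|R|-|E(G_0)|,\quad\text{where}\\
\Phi(\sigma)=|E(G_0^\sigma)|-\sum_v\rho(C_v)=\sum_{v}\big(|N(C_v)|-\rho(C_v)\big).
\end{gathered}
\end{equation}
Here and below, $v$ ranges over $V(G_0)$ and neighborhoods are taken in $G_0$. Every nonempty proper subpath $I$ of a wire satisfies
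\begin{equation}\label{eq:interval}
|N(I)|-\rho(I)=2-KM+K\psi(I).
\end{equation}
Let $\tau=|E(\Lambda)|+\mfi(\Lambda)$, and put
\[
\Phi^*=\tau+\nu\Big(\binom{K+1}{2}-9KM\Big)+\omega\big(2(K+1)+(D-1)(2-KM)\big).
\]

\begin{claim}\label{cl:yes}
If $\Gamma$ is satisfiable, then $\Phi(\sigma)\leq\Phi^*$ for some $\sigma$.
\end{claim}

\begin{proof}
Let $\alpha$ be a satisfying assignment, with restriction $\alpha_g$ at $g$. Call $p_{\alpha(P)}$ the cut vertex of the wire $P$.

First list the other vertices of each wire $P$, in an order attaining $u_P(\alpha(P))$. By \eqref{eq:interval} they contribute $(D-1)(2-KM)+Ku_P(\alpha(P))$ to $\Phi$.

Next list each clique $Z_g$, beginning with $Z_{g,\alpha_g}$. For $v\in Z_g$, the set $C_v$ consists of $L_{g,\alpha_g}$ and the vertices of $Z_g$ up to $v$. Its neighbors are the rest of $Z_g$ and the $2\deg(g)$ cut vertices of the attached wires. So $Z_g$ contributes $\binom{K+1}2+2\deg(g)(K+1)-K|Z_{g,\alpha_g}|$.

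At this point two cut vertices are joined through listed vertices exactly when their wires are adjacent in $\Lambda$. List them in an optimal elimination order for $\Lambda$. They contribute at most $\tau$. Now add up, using $\sum_g\deg(g)=\omega$. The terms $u_P$ cancel by \eqref{eq:size}.
\end{proof}

\begin{claim}\label{cl:no}
If $\Phi(\sigma)\leq\Phi^*$ for some $\sigma$, then $\Gamma$ is satisfiable.
\end{claim}

\begin{proof}
Let $H=G_0^\sigma$, and let $z_g$ be the first vertex of $Z_g$. Call $g$ \emph{happy} if $C_{z_g}\subseteq R_{g,\alpha}$ for some $\alpha\in\mathcal A_g$. This $\alpha$ is unique, and we denote it by $\alpha_g$. A vertex $v$ of a wire $P$ is \emph{outer} if $C_v\not\subseteq V(P)$. Let $o_P$ be the number of outer vertices of $P$. An edge of $\Gamma$ and its two wires are \emph{good} if both ends are happy and both wires have $o_P=1$. Otherwise they are \emph{bad}. Let $\beta$ be the number of bad edges and $\eta$ the number of unhappy nodes.

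\smallskip\noindent\emph{Good edges are consistent.}
Let $P$ be a wire attached to a happy node $g$. Walking along $P$ from $Z_g$, we reach a vertex of $N(C_{z_g})$ no later than at position $\alpha_g(P)$. This vertex is outer, so $o_P\geq1$. Now let $e=gh$ be good, and let $p_c$ be the only outer vertex of its wire $P$ from $g$ to $h$. Then
\[
p_c\in N(C_{z_g})\cap N(C_{z_h})\qquad\text{and}\qquad\alpha_h(e)\leq c\leq\alpha_g(e).
\]
The opposite wire gives $\alpha_g(e)\leq\alpha_h(e)$. Hence $c=\alpha_g(e)=\alpha_h(e)$. We call $p_c$ the cut vertex of $P$ and write $c_P=c$. In particular, $\beta=0$ implies that $\Gamma$ is satisfiable. We prove that $\beta=0$ by bounding $\Phi(\sigma)$ from below.

\smallskip\noindent\emph{Non-cut vertices of good wires.}
For such a vertex $v$ of $P$, the set $C_v$ lies in $P$ and so does not contain the outer vertex. By \eqref{eq:interval}, the non-cut vertices of $P$ contribute at least
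\begin{equation}\label{eq:a}
(D-1)(2-KM)+Ku_P(c_P).
\end{equation}
This accounts for their terms $\rho(C_v)$ and for the edges of $H$ whose earlier end is one of them.

\smallskip\noindent\emph{Other edges of $H$.}
The set $\{z_g\}\cup N(C_{z_g})$ is a clique of $H$. It contains $Z_g$ and the cut vertices of all good wires at $g$. Let $E_1$ consist of the edges inside the cliques $Z_g$ and the edges from each cut vertex to the two cliques at the ends of its wire.

For a good wire $P$, let $T_P$ consist of its cut vertex. For a bad wire, let $T_P$ consist of $V(P)$ and one private vertex from each of its two end cliques, chosen so that the sets $T_P$ are disjoint. These sets are connected, and $H$ has an edge between $T_P$ and $T_{P'}$ whenever $PP'\in E(\Lambda)$. Let $T=\bigcup_P T_P$. Contracting each $T_P$ in $H[T]$ gives a triangulation of $\Lambda$, so $H[T]$ has at least $\tau$ edges.

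Every edge of $E_1$ in $H[T]$ has a private end. There are $4\beta$ private vertices, each on at most five such edges. Thus $H$ has at least
\begin{equation}\label{eq:b}
\nu\binom{K+1}2+2(K+1)(\omega-2\beta)+\tau-20\beta
\end{equation}
edges that were not counted in \eqref{eq:a}.

\smallskip\noindent\emph{Other terms $\rho(C_v)$.}
For a cut vertex $v$, the set $C_v$ meets two of the cliques $Z_g$, so $\rho(C_v)=0$. A wire vertex lies in at most $2D^3$ sets $R_{g,\alpha}$, so the terms of a bad wire $P$ sum to at most $KM(D-o_P)+Kq$. For $v\in Z_g$ we have $C_{z_g}\subseteq C_v$. Hence the terms of $Z_g$ sum to zero if $g$ is unhappy, and to at most $K|Z_{g,\alpha_g}|$ otherwise. By \eqref{eq:size}, all these terms total at most
\begin{equation}\label{eq:c}
9KM(\nu-\eta)+K\sum_{P\text{ good}}u_P(c_P)+\sum_{P\text{ bad}}\big(KM(D-o_P)+2Kq\big).
\end{equation}

\smallskip\noindent\emph{Summing up.}
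Add \eqref{eq:a} over all good wires, add \eqref{eq:b}, and subtract \eqref{eq:c}. As there are $2\beta$ bad wires, we obtain
\[
\Phi(\sigma)-\Phi^*\geq KM\Big(9\eta+\sum_{P\text{ bad}}(o_P-1)\Big)-\beta\,(4Kq+4K+4D+20).
\]
The last parenthesis is at most $5Kq$. The first is at least $\beta$. To see this, let each unhappy node give three units to each of its at most three edges. A bad edge with an unhappy end receives at least three units, and its wires contribute at least $-2$. A bad edge with two happy ends has $o_P\geq1$ on both wires and $o_P\geq2$ on one. Therefore $0\geq\Phi(\sigma)-\Phi^*\geq K(M-5q)\beta=Kq\beta$, and $\beta=0$.
\end{proof}

By \eqref{eq:phi} and the two claims, we may take
\[
\kappa=\Phi^*-\mfi(\Lambda)+\sum_{R\in\mathcal R}|R|-|E(G_0)|.
\]
The term $\mfi(\Lambda)$ cancels, so $\kappa$ can be computed directly. Each remaining term has absolute value $\cO(\nu K^2)=\cO(\nu D^{14})$.
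\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following holds for every nondecreasing function $f\geq 0$. If \MFI{} is solvable in time $2^{f(k)}n^{\cO(1)}$, then 3-SAT with $s\geq2$ clauses is solvable in time $2^{f(\lceil cs^2/\log^2s\rceil)}s^{\cO(1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:network} with $b=\max\{1,\lfloor(\log_2s)/15\rfloor\}$, and then Lemma~\ref{lem:gadget}. This takes polynomial time. We have $\mfi(\Lambda)=\cO(s^2/\log^2s)$ and $|\kappa|=\cO(s^{29/15})$. Compute $\mfi(\Lambda)$ by running the assumed algorithm with $k=0,1,2,\dots$, and then test whether $\mfi(G)\leq\mfi(\Lambda)+\kappa$. All calls have parameter $\cO(s^2/\log^2s)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have solved \MFI{} in polynomial space and time $2^{\cO(\sqrt k\log\lambda)}+\cO(k^2(n+m))$. We have also shown that every saving over the exponent $\sqrt k\log k$ on general graphs yields a corresponding saving for 3-SAT.

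We do not know whether any converse holds. Can the announced subexponential algorithms for 3-SAT be extended to give the exponent $o(\sqrt k\log k)$ on all graphs? By Theorem~\ref{thm:lower}, going below $\sqrt{k\log k}$ would improve those algorithms as well.

The bound $\ell(G)^{\cO(\sqrt k)}n^{\cO(1)}$ on the number of vital minimal separators is tight up to the constants in the exponents. However, our reduction does not limit the lengths of holes. Is the factor $\log\lambda$ needed in the running time when $\lambda$ grows slowly with $k$? Finally, can the term $k^2(n+m)$ be replaced by $n+m$?

\end{document}
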